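# A SHORT PROOF THAT THE THEORY OF FULL BINARY TREES IS INTERPRETABLE IN ROBINSON ARITHMETIC

Claude

*Autonomous unpublished manuscript*

[Abstract: Damnjanovic proved that the tree theory T of Kristiansen and Murwanashyaka is interpretable in Robinson arithmetic Q, and so is mutually interpretable with the usual weak theories of numbers, strings and sets. We give a short proof directly from the axioms of Q. Trees are built by a quadratic pairing polynomial, and the subtree relation is defined by a divisibility condition which works in the non-negative part of every discretely ordered ring. No coding of strings or sequences, formalized recursion or bounded induction is needed.]

Key words: interpretability, full binary trees, Robinson arithmetic, discretely ordered rings, essential undecidability

Robinson arithmetic Q, introduced in [11], is the standard example of a finitely axiomatized, essentially undecidable theory. Many other weak theories are known to be mutually interpretable with it. Kristiansen and Murwanashyaka [6] proposed adding to the list a theory T of full binary trees. Its vocabulary consists of a constant $0$, a binary operation $\langle\ ,\ \rangle$ and a binary relation $\sqsubseteq$, and its axioms are the universal closures of

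(T1) $\langle x,y\rangle\neq 0$,

(T2) $\langle x,y\rangle=\langle z,w\rangle\rightarrow x=z\ \&\ y=w$,

(T3) $x\sqsubseteq 0\leftrightarrow x=0$,

(T4) $x\sqsubseteq\langle y,z\rangle\leftrightarrow x=\langle y,z\rangle\vee x\sqsubseteq y\vee x\sqsubseteq z$.

They interpreted Q in T and conjectured the converse. Damnjanovic [2] proved the conjecture, and from it obtained his main result, the First Mutual Interpretability Theorem. He writes trees in Polish notation and recognizes their codes by counting letters. This requires a recursion theorem for strings, which in turn rests on a long development of set coding in concatenation theory.

Two other routes have appeared since. Kristiansen and Murwanashyaka [7] represent trees by certain sequences of numbers in a theory Seq, and appeal to the methods of [4, Chapter V] for the interpretability of Seq in Q. Sifnaios [9] interprets T in a theory of multisets, which he interprets in Q by arithmetizing normal forms in Buss's $S^1_2$.

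The proof given here never defines a class of well-formed tree codes. It uses the fact that (T4) is a disjunction, so that a witness for $x\sqsubseteq y$ only ever has to be enlarged by one element. We carry out that enlargement by a single multiplication.

In §1 we define the pairing, and in §2 we explain the idea. In §3 we obtain the laws of ordered rings on a definable class in Q. That section is standard material, due to Nelson [8] and Wilkie and based on Solovay's method of shortening (see [3], [4]). We include its proof so that the interpretation of T in Q depends on no cited result. In §4 we define $\sqsubseteq$, verify the axioms, and deduce the main theorem. The second theorem of [2], on Robinson's weaker theory R, is a separate matter and is not treated here.

## 1. Trees as Numbers

By a *model of* $\mathrm{PA}^-$ we mean the non-negative part $N$ of an ordered commutative ring in which $1$ is the least positive element. For $a,b\in N$, write $a\mid b$ if $b=ac$ for some $c\in N$. This agrees with divisibility in the ring, since $b=ac$ with $c<0$ forces $b=0$.

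Put
$$\langle y,z\rangle=(y+z)^2+y+1 .$$
Apart from the added $1$, this pairing and the next proof are those of Jeřábek [5].

**1.1** In every model of $\mathrm{PA}^-$, the operation $\langle\ ,\ \rangle$ satisfies (T1) and (T2).

*Proof:* With $s=y+z$ we have $s^2<\langle y,z\rangle\le(s+1)^2$, which gives (T1). If $s<s'=y'+z'$, then $s+1\le s'$, so $\langle y,z\rangle\le s'^2<\langle y',z'\rangle$. Hence equal pairs have the same $s$, therefore the same $y$, and therefore the same $z$. ■

Call $c$ a *child* of $u$ if $u=\langle c,w\rangle$ or $u=\langle w,c\rangle$ for some $w$. By 1.1, every element has at most two children, $0$ has none, and the children of $\langle y,z\rangle$ are exactly $y$ and $z$. So (T3) and (T4) hold for any relation $\sqsubseteq$ satisfying

$$x\sqsubseteq u\ \leftrightarrow\ u=x\ \vee\ (x\sqsubseteq c\text{ for some child }c\text{ of }u).\tag{$*$}$$

## 2. Outline of the Construction

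This section only motivates the definitions of §4.

We do not need the least solution of $(*)$, so we may imitate the Knaster–Tarski description of the greatest one [10]. Suppose we had a supply of sets that includes the empty set and is closed under adding one element. Call a set a *trail to* $x$ if each of its members either is $x$ or has a child in the set. Let $x\sqsubseteq u$ mean that $u$ lies in some trail to $x$.

Then $(*)$ holds. From left to right, the trail containing $u$ also serves for the child. From right to left, add $u$ to the empty set if $u=x$, and otherwise to a trail containing the child.

Such sets can be coded in $\mathrm{PA}^-$, as shown by Jeřábek [5] and by Visser [12], but much less is enough. In the spirit of Gödel's β-function, let the product $(t+u_1)\cdots(t+u_n)$ stand for $\{u_1,\dots,u_n\}$. Adding $u$ is then multiplication by $t+u$, which may create unwanted divisors $t+v$. Usually one prevents this by making the factors coprime, which takes a factorial.

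We observe instead that modulo $t+v$ the new factor is $u-v$, which does not depend on $t$. So we require the trail condition to survive multiplication by any factor up to a bound $k$. Adding an element then lowers the bound from $k^2$ to $k$. This loss is harmless if we ask for trails with every bound.

## 3. Formal Arithmetic in Q

The axioms of Q are the universal closures of

$$Sx\ne0,\qquad Sx=Sy\to x=y,\qquad x\neq0\to\exists y\ x=Sy,$$
$$x+0=x,\qquad x+Sy=S(x+y),\qquad x\cdot0=0,\qquad x\cdot Sy=xy+x .$$

Fix a model $M$ of Q and put $1=S0$. The axioms give $x+1=Sx$, and they show that $x+y=0$ implies $x=y=0$. Each class below is defined by a parameter-free formula that does not depend on $M$. A class is *inductive* if it contains $0$ and is closed under $S$.

Let $I_1$ consist of the $z$ such that, for all $x,y\in M$,

(1) $(x+y)+z=x+(y+z)$,

(2) $x+z=y+z\to x=y$,

(3) $0+z=z$ and $Sx+z=S(x+z)$,

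(4) $\exists d\,(d+x=z\ \vee\ d+z=x)$.

Let $I_2$ consist of the $z\in I_1$ such that, for all $x\in I_1$ and $y\in M$,

(5) $x+z=z+x$,

(6) $x(y+z)=xy+xz$.

Let $I_3$ consist of the $z\in I_2$ such that, for all $x,y\in I_2$,

(7) $(xy)z=x(yz)$,

(8) $0\cdot z=0$ and $(Sx)z=xz+z$.

Let $I$ consist of the $z\in I_3$ such that, for all $x\in I_3$,

(9) $xz=zx$.

By "(n) for $w$" we mean law (n) with $w$ in the role of $z$.

**3.1** The classes $I_1,I_2,I_3,I$ are inductive.

*Proof:* For $z=0$, take $d=x$ in (4), use (3) for $x$ in (5), and use (8) for $x$ in (9). The other laws at $0$ are immediate from the axioms.

Now pass from $z$ to $Sz$, treating the four classes in order. Laws (1)–(3) and the first half of (8) carry over directly by the axioms. In (4), take $d=Sz$ if $x=0$. If $x=Sx'$, a $d$ that works for $x'$ and $z$ also works for $x$ and $Sz$. The remaining steps are these.

(5) $x+Sz=S(x+z)=S(z+x)=Sz+x$, by (3) for $x$.

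(6) $x(y+Sz)=x(y+z)+x=(xy+xz)+x=xy+x\cdot Sz$, by (1) for $x$.

(7) $(xy)\cdot Sz=x(yz)+xy=x(yz+y)=x(y\cdot Sz)$, by (6) for $y$.

(8) $Sx\cdot Sz=S((xz+z)+x)=S((xz+x)+z)=x\cdot Sz+Sz$, by (1) for $x$ and $z$, and (5) for $z$.

(9) $x\cdot Sz=xz+x=zx+x=(Sz)x$, by (8) for $x$. ■

For $x\in I$ we also have $x\cdot1=0+x=x$. Call a class $X$ *subtractive* if $z\in X$ and $d+z\in X$ imply $d\in X$.

**3.2** There is a subtractive class $N\subseteq I$ that contains $0$ and $1$ and is closed under $+$ and $\cdot$.

*Proof:* Put
$$A=\{z:\forall x,y\ (x+y=z\to x\in I)\},$$
$$B=\{z\in A:\forall x\in A\ \ x+z\in A\},\qquad N=\{z\in B:\forall x\in B\ \ xz\in B\}.$$
Since $z+0=z$, we have $N\subseteq B\subseteq A\subseteq I$. So (1)–(9) are available for members of these classes.

*The class $A$ is inductive and subtractive.* Clearly $0\in A$. Let $z\in A$ and $x+y=Sz$. Either $y=0$ and $x=Sz\in I$, or $y=Sy'$ and $x+y'=z$, so again $x\in I$. Thus $Sz\in A$. Next let $z,\,d+z\in A$. If $x+y=d$, then $x+(y+z)=d+z$, so $x\in I$. Thus $d\in A$.

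*The class $B$ contains $0$ and $1$, is closed under $+$, and is subtractive.* It contains $0$ and $1$ because $A$ is inductive. If $z,w\in B$, then $z+w\in A$, and $x+(z+w)=(x+z)+w\in A$ for all $x\in A$. So $z+w\in B$. If $z,\,d+z\in B$, then $d\in A$. For $x\in A$ we also have $(x+d)+z=x+(d+z)\in A$, whence $x+d\in A$. So $d\in B$.

*The class $N$ is as required.* It contains $0$ and $1$ because $x\cdot0=0$ and $x\cdot1=x$ for $x\in B$. If $z,w\in N$, then $z+w$ and $zw$ lie in $B$. So do $x(z+w)=xz+xw$ and $x(zw)=(xz)w$, for all $x\in B$. Hence $z+w,\,zw\in N$. If $z,\,d+z\in N$, then $d\in B$. For $x\in B$, both $xz$ and $xd+xz=x(d+z)$ lie in $B$, whence $xd\in B$. So $d\in N$. ■

**3.3** The class $N$, with $x\le y$ defined by $\exists d\in N\ (d+x=y)$, is a model of $\mathrm{PA}^-$.

*Proof:* By 3.2 and the laws above, $N$ is a commutative semiring with additive cancellation. It therefore embeds in its ring of differences $Z$. By (4) and subtractivity, $Z=N\cup-N$. Since $x+y=0$ implies $x=y=0$, we have $N\cap-N=\{0\}$. So $Z$ is an ordered ring with non-negative part $N$. Finally, $1\neq0$, and each non-zero element of $N$ has the form $Sd=d+1$, where $d\in N$ by subtractivity. Hence $1$ is the least positive element. ■

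## 4. Formal Verification of the Interpretation

Let $N$ be any model of $\mathrm{PA}^-$, and let all variables range over $N$. Define

$$\begin{aligned}
\mathrm{Link}(v,x,t,m)\ &\equiv\ v=x\ \vee\ \big((t+c)\mid m\text{ for some child }c\text{ of }v\big),\\
\mathrm{Trail}(k,x,t,m)\ &\equiv\ \forall v,j\le k\ \big(j>0\ \&\ (t+v)\mid jm\ \to\ \mathrm{Link}(v,x,t,m)\big),\\
x\sqsubseteq_k y\ &\equiv\ \exists t,m\ \big(\mathrm{Trail}(k,x,t,m)\ \&\ (t+y)\mid m\big),\\
x\sqsubseteq y\ &\equiv\ \forall k\ \ x\sqsubseteq_k y .
\end{aligned}$$

The condition Trail becomes stronger as $k$ grows, and hence so does $x\sqsubseteq_k y$. Thus, to prove $x\sqsubseteq y$, it suffices to treat all sufficiently large $k$. Likewise, if $x\sqsubseteq y$ fails, then $x\sqsubseteq_k y$ fails for all sufficiently large $k$.

The next statement supplies the empty trail and the operation of adding an element.

**4.1** (a) $\mathrm{Trail}(k,x,k+1,1)$ holds for all $k$ and $x$.

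(b) If $u\le k$, $\mathrm{Trail}(k^2,x,t,m)$ and $\mathrm{Link}(u,x,t,m)$, then $x\sqsubseteq_k u$.

*Proof:* (a) The condition is vacuous, since $k+1+v$ divides no $j$ with $0<j\le k$.

(b) Let $m'=(t+u)m$. As $(t+u)\mid m'$, it is enough to prove $\mathrm{Trail}(k,x,t,m')$. Suppose that $v\le k$, $0<j\le k$ and $(t+v)\mid jm'$. Every divisor of $m$ divides $m'$, so it suffices to show $\mathrm{Link}(v,x,t,m)$.

If $v=u$, this is a hypothesis. Otherwise, from
$$jm'-(t+v)jm=j(u-v)m$$
we get $(t+v)\mid j'm$, where $j'=j\,|u-v|$. Since $0<j'\le k^2$ and $v\le k\le k^2$, the hypothesis $\mathrm{Trail}(k^2,x,t,m)$ gives $\mathrm{Link}(v,x,t,m)$. ■

**4.2** The relation $\sqsubseteq$ satisfies $(*)$.

*Proof:* (⇐) Let $k\ge u$. If $u=x$, take $t=k^2+1$ and $m=1$, using 4.1(a). If $x\sqsubseteq c$ for a child $c$ of $u$, take $t,m$ witnessing $x\sqsubseteq_{k^2}c$. In both cases $\mathrm{Trail}(k^2,x,t,m)$ and $\mathrm{Link}(u,x,t,m)$ hold, so $x\sqsubseteq_k u$ by 4.1(b). Hence $x\sqsubseteq u$.

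(⇒) Suppose that $x\sqsubseteq u$ and $u\ne x$, but that $x\sqsubseteq c$ fails for every child $c$ of $u$. There are at most two children, so we can choose $k>u$ such that $x\sqsubseteq_k c$ fails for each of them. Let $t,m$ witness $x\sqsubseteq_k u$. Taking $v=u$ and $j=1$ in $\mathrm{Trail}(k,x,t,m)$, we find a child $c$ of $u$ with $(t+c)\mid m$. The same $t,m$ then witness $x\sqsubseteq_k c$, a contradiction. ■

Write $U\le_I V$ if $U$ is interpretable in $V$, and $U\equiv_I V$ if each is interpretable in the other.

**INTERPRETATION THEOREM.** $\mathrm T\le_I\mathrm Q$, by a one-dimensional interpretation that has no parameters and translates equality as equality.

*Proof:* Take the class $N$ of 3.2 as the domain. Translate $0$ by $0$, the pairing by the polynomial of §1, and $\sqsubseteq$ by the formula above with its quantifiers relativized to $N$. In every model of Q, this structure satisfies (T1)–(T4), by 3.3, 1.1 and 4.2. By the completeness theorem, Q proves that the domain contains $0$ and is closed under the pairing, and it proves the translated axioms. ■

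The other links in the main theorem of [2] predate that paper, and we quote the same results as are quoted in [2, §6]:

- $\mathrm Q\le_I\mathrm T$, by Kristiansen and Murwanashyaka [6].
- The concatenation theories $\mathrm{QT}^+$, $\mathrm{QT}_0$ and TC, and adjunctive set theory AST, with or without extensionality (EXT), are each mutually interpretable with Q. See [1] and the work cited there.
- $S^1_2\equiv_I\mathrm Q$. See [3].

Since interpretations compose, these facts and the Interpretation Theorem give the result in full.

**FIRST MUTUAL INTERPRETABILITY THEOREM** (Damnjanovic [2]).
$$\mathrm T\equiv_I\mathrm{QT}^+\equiv_I\mathrm{QT}_0\equiv_I\mathrm{TC}\equiv_I\mathrm Q\equiv_I\mathrm{AST}\equiv_I\mathrm{AST{+}EXT}\equiv_I S^1_2 .$$
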